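# Sharp polynomial Lieb–Robinson exponents for the XY chain in a critically decaying random field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gebert and Lemm proved a zero-velocity polynomial Lieb–Robinson bound for the isotropic XY chain in the random field $\lambda j^{-1/2}V_j$, for large $\lambda$ and with a non-explicit exponent. We determine the optimal exponent for every $\lambda>0$, both in expectation and almost surely. It is positive exactly when $\lambda>2$, and it equals $(\lambda-2)^2/8$ for $2\le\lambda\le4$. We also determine, up to a boundary curve, which polynomial light cones hold, and we compute the time-averaged transport exponents of the underlying Schrödinger operator.

## 1. Introduction and results

Let $V_1,V_2,\dots$ be i.i.d. with mean $0$, variance $1$ and a bounded, compactly supported density $\rho$. For $\lambda>0$ put $v_j=\lambda j^{-1/2}V_j$ and
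$$H_n^{XY}=-\sum_{j=1}^{n-1}(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1})+\sum_{j=1}^n v_j\sigma_j^z .$$
This is the model of [1]; fixing the variance only rescales $\lambda$. Let $\tau^n_t$ be the Heisenberg dynamics and $\tau_t^\infty$ its thermodynamic limit. For $1\le j<k\le n\le\infty$ define
$$\mathcal C_n(j,k;t)=\sup\|[\tau_t^n(A),B]\|,$$
where the supremum is over observables of norm at most $1$, with $A$ supported in $[1,j]$ and $B$ in $[k,n]$. The associated one-particle operator on $\ell^2([1,n])$ is
$$(H_nu)(p)=u(p+1)+u(p-1)+v_pu(p),$$
with Dirichlet boundary conditions.

### Previous results

The main theorem of Gebert and Lemm [1, Theorem 3.2] states that for $A$ at site $j$ and $B$ supported in $[k,n]$,
$$\mathbb E\sup_t\|[\tau^n_t(A),B]\|\le C\|A\|\|B\|\,j^{5/2}(j/k)^{\kappa\lambda^2-5/4}\qquad\text{if }\kappa\lambda^2>5/4. \tag{1.1}$$
Here $\kappa>0$ is a non-explicit constant from Delyon–Simon–Souillard [2], shown in [1] to be at most $5/16$.

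Gebert and Lemm also studied the bound $\mathcal C_n(1,k;t)\le C(t^a/k)^b$, called PLR$(a,b)$. For $\lambda<2$ they showed that it fails when $(1-a)b>1/2$. They left open whether a zero-velocity bound with exponent $b\le1/2$ holds at small $\lambda$, and hence whether there is a transition [1, Remark 1.1(iii)].

Kiselev, Last and Simon [3] proved that $H_\infty$ has pure point spectrum for $\lambda>2$ and a singular continuous component for $\lambda<2$. They found that transfer matrices at a generic energy $E\in(-2,2)$ grow with the power
$$\gamma_E=\frac{\lambda^2}{8-2E^2}\ \ge\ \gamma:=\frac{\lambda^2}8 .$$
Germinet, Kiselev and Tcheremchantsev [4] deduced that almost surely
$$M_p(T):=\frac2T\int_0^\infty e^{-2t/T}\sum_k k^p|\langle\delta_k,e^{-itH_\infty}\delta_1\rangle|^2dt\ \ge\ c\,T^{p-2\gamma-\varepsilon}. \tag{1.2}$$
See [5] for a later survey. I know of no subsequent improvement of the exponents in (1.1) or (1.2).

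### New results

Define two universal constants:
$$\alpha_0=\frac{\Gamma(3/4)^2}{\Gamma(1/4)^2}=0.1142\ldots,\qquad
\kappa_0=\frac1{16}\min_f\frac{\int_0^\pi[(3+\cos4\varphi)f'^2+(1+3\cos4\varphi)f^2]\,d\varphi}{\int_0^\pi f^2\,d\varphi}.$$
The minimum is over nonzero, smooth, real, $\pi$-periodic $f$. We will see that $\kappa_0>0$. The trial function $1-\frac1{16}\cos4\varphi$ gives $\kappa_0<0.057<\frac1{16}$. Put
$$b_{\rm av}(\lambda)=\begin{cases}0,&\lambda\le2,\\ (\lambda-2)^2/8,&2\le\lambda\le4,\\ \min\{\lambda^2/16-\tfrac12,\ \kappa_0\lambda^2+\tfrac12\},&\lambda\ge4,\end{cases}$$
$$b_{\rm as}(\lambda)=\min\Big\{\frac{(\lambda-2)_+^2}8,\ \alpha_0\lambda^2+\frac12\Big\}.$$
Let $\sigma_1^-=(\sigma_1^x-i\sigma_1^y)/2$ and $\Pi_k=\prod_{p=k'}^{2k'}\sigma_p^z$, where $k'$ is the least power of two with $k'\ge k$.

**Theorem 1 (exact averaged exponent).** Let $\lambda,\varepsilon>0$.

(a) There is $C$ such that for all $1\le j<k\le n\le\infty$,
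$$\mathbb E\sup_{t\in\mathbb R}\mathcal C_n(j,k;t)\le C\,k^\varepsilon j^{3/2}(j/k)^{b_{\rm av}(\lambda)} .$$

(b) For all large $k$ and all $4k\le n\le\infty$,
$$\mathbb E\sup_{0\le t\le k^{1+\varepsilon}}\|[\tau_t^n(\sigma_1^-),\Pi_k]\|\ge k^{-b_{\rm av}(\lambda)-\varepsilon}.$$

**Theorem 2 (exact almost sure exponent).** Let $\lambda>0$. Almost surely, for every $\varepsilon>0$ and all large $k$,
$$k^{-b_{\rm as}(\lambda)-\varepsilon}\le\sup_{0\le t\le k^{1+\varepsilon}}\|[\tau_t^\infty(\sigma_1^-),\Pi_k]\|\le\sup_{t\in\mathbb R}\mathcal C_\infty(1,k;t)\le k^{-b_{\rm as}(\lambda)+\varepsilon}.$$

**Corollary 3.** For each $\lambda>0$, the following hold almost surely.

(a) Let $0\le a\le1$ and $b>0$. A bound $\mathcal C_\infty(1,k;t)\le C_\omega(t^a/k)^b$ for all $t\ge1$, $k\ge2$ holds if $(1-a)b<b_{\rm as}(\lambda)$. It fails if $(1-a)b>b_{\rm as}(\lambda)$.

(b) For every $p>0$,
$$\lim_{T\to\infty}\frac{\log M_p(T)}{\log T}=(p-2b_{\rm as}(\lambda))_+ .$$

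Thus a zero-velocity bound with a positive exponent holds if and only if $\lambda>2$. This answers the question left open in [1].

By Theorem 1(b), any $\kappa$ admissible in (1.1) satisfies $\kappa\le\kappa_0$. Since $b_{\rm av}(\lambda)\ge\kappa_0\lambda^2-\frac12$, our exponent exceeds the one in (1.1) by at least $3/4$, whatever the value of $\kappa$. We do not claim that the prefactor $j^{3/2}$ is optimal, and we do not decide the boundary case in Corollary 3(a).

### Method and credit

Transport is governed by rare energies at which solutions grow atypically slowly. We find these energies by the truncated second moment method used for log-correlated fields, as in [6]. An analogous link between critical random recursions and multiplicative chaos appears in [7].

For large $\lambda$ the single energy $E=0$ dominates, because of the Kappus–Wegner anomaly [8, 9, 10]. The number $\alpha_0$ is the known weak-disorder constant of that anomaly.

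We also use Prüfer variables as in [3], the Parseval argument of [11], the Kunz–Souillard operators [12, 2], and the Bernoulli decomposition of [13].

Throughout, "dyadic" means a power of two, $\mathcal F_l=\sigma(V_1,\dots,V_l)$, and $O(m^{-\infty})$ means $O(m^{-M})$ for every $M$. Constants never depend on $n$, and $\varepsilon$ may be assumed small.

## 2. Reduction to one particle

**Lemma 4.** For $j<k\le n\le\infty$,
$$\mathcal C_n(j,k;t)\le8\sum_{q=1}^j\|1_{[k,n]}e^{-2itH_n}\delta_q\| .$$
For dyadic $k\ge2$ and $n\ge2k$,
$$\|[\tau^n_t(\sigma_1^-),\Pi_k]\|=2\|1_{[k,2k]}e^{-2itH_n}\delta_1\| .$$

*Proof.* It suffices to treat finite $n$ and pass to the limit. The Jordan–Wigner operators $c_p=\sigma_1^z\cdots\sigma_{p-1}^z\sigma_p^-$ satisfy the canonical anticommutation relations. Hence $c(f)=\sum_p f(p)c_p$ has norm $\|f\|_2$. Moreover $\tau_t^n(c_q)=c(e^{-2itH_n}\delta_q)$; see [14, Section 3] or [1, Section 2].

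The unitary $\Pi_k$ anticommutes with $c_p$ for $k\le p\le2k$ and commutes with the other $c_p$. This proves the identity.

For the inequality, let $d_q$ denote the $q$th norm in the sum. Since $B$ commutes with $c_p$ and $c_p^*$ for $p<k$, the self-adjoint unitaries
$$w=\tau^n_t(c_q+c_q^*),\qquad w=\tau^n_t(ic_q-ic_q^*)$$
satisfy $\|[w,B]\|\le4d_q$. The $2j$ maps $X\mapsto(X+wXw)/2$ are commuting contractive projections. Applying all of them to $B$ gives an operator $B'$ with $\|B-B'\|\le4\sum_{q\le j} d_q$. It commutes with every $w$, hence with $\tau_t^n(A)$. ∎

## 3. Transfer matrices

Fix $\delta\in(0,1]$ and let $I=[-2+\delta,2-\delta]$. Constants in this section may depend on $\delta$, but are uniform in $E\in I$ and locally uniform in the parameter $s$.

For $z\in\mathbb C$, let $u_z$ solve
$$u(p+1)+u(p-1)+v_pu(p)=zu(p),\qquad u(0)=0,\quad u(1)=1,$$
and put $U_p(z)=(u_z(p+1),u_z(p))$. For $E=2\cos\theta\in I$, with $0<\theta<\pi$, define
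$$\zeta_p=u_E(p+1)-e^{-i\theta}u_E(p)=R_pe^{i\varphi_p}.$$
The real-linear map $U_p\mapsto\zeta_p$ and its inverse are uniformly bounded, so $R_p(E)\asymp|U_p(E)|$. Identifying $\mathbb C$ with $\mathbb R^2$, the recursion becomes
$$\zeta_j=S(w_j)e^{i\theta}\zeta_{j-1},\qquad S(w)(x,y)=(x-wy,y),\qquad w_j=v_j/\sin\theta .$$
Let $T_{p,l}(E)\in SL_2(\mathbb R)$ be the product of the steps $l+1,\dots,p$.

We lift $\varphi_j$ to $\mathbb R$ continuously in $w_j$, with $\varphi_j=\varphi_{j-1}+\theta$ at $w_j=0$. Then $\varphi_j$ is increasing in $\varphi_{j-1}$ and nondecreasing in $w_j$. With $\chi=\varphi_{j-1}+\theta$,
$$\varphi_j=\chi+w_j\sin^2\chi+O(w_j^2). \tag{3.1}$$
Also $(R_j/R_{j-1})^2=1-w_j\sin2\chi+w_j^2\sin^2\chi$. Hence, for $s\in\mathbb R$,
$$\Big(\frac{R_j}{R_{j-1}}\Big)^{-s}=1+\frac s2w_j\sin2\chi+w_j^2\Big[\frac{s(s+2)}8\sin^22\chi-\frac s2\sin^2\chi\Big]+O(|w_j|^3). \tag{3.2}$$
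The bracket has mean $-s(2-s)/16$ over $\chi$. Since $v_j$ is centred, (3.2) gives the crude estimate
$$\mathbb E[(R_j/R_{j-1})^{-s}\mid\mathcal F_{j-1}]=e^{O(1/j)}. \tag{3.3}$$
This holds for any initial vector, and also for a product of such ratios at two energies.

**Lemma 5.** Let $G_m(\varepsilon)$ be the event that $\|T_{p,l}(E)\|\le m^\varepsilon$ for all $E\in I$ and all $0\le l\le p\le\min(2m,4l+4)$. Then $\mathbb P(G_m(\varepsilon)^c)=O(m^{-\infty})$.

*Proof.* By (3.3), each moment of these norms is bounded uniformly in $l,p,E$. So with probability $1-O(m^{-\infty})$, all of them are at most $K=m^\varepsilon/2$ on an $m^{-2}$-net of $I$. The one-step matrices are uniformly Lipschitz in $E$. Expanding a product around the nearest net point bounds its norm by $K(1+CKm^{-2})^{2m}\le2K$ for large $m$. ∎

Since $\|T^{-1}\|=\|T\|$ in $SL_2(\mathbb R)$, this event bounds the ratios $R_p/R_l$ from both sides.

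**Lemma 6 (one and two energies).** Let $d\in\{1,2\}$ and $E_1,\dots,E_d\in I$. Put $\Delta=|E_1|$ if $d=1$, and $\Delta=\min(|E_1|,|E_2|,|E_1\pm E_2|)$ if $d=2$. If $\Delta>0$, then for $1\le l\le m$,
$$\mathbb E\Big[\prod_{a=1}^d\Big(\frac{R_m(E_a)}{R_l(E_a)}\Big)^{-s}\,\Big|\,\mathcal F_l\Big]=\Big(\frac lm\Big)^{\beta}\exp O\Big(\frac1{\sqrt l}+\frac1{l\Delta}\Big),\qquad \beta=\frac{s(2-s)}2\sum_{a=1}^d\gamma_{E_a}.$$

*Proof.* Let $Y_j=\prod_aR_j(E_a)^{-s}$, and regard $\varphi_j$ and $\theta$ as vectors in $\mathbb R^d$. Since $\mathbb Ew_j^2=8\gamma_E/j$, (3.2) gives
$$\mathbb E[Y_j\mid\mathcal F_{j-1}]=Y_{j-1}\Big(1+\frac{g(\varphi_{j-1})-\beta}j+O(j^{-3/2})\Big).$$
Here $g$ is a real trigonometric polynomial with bounded coefficients. It contains only the harmonics $\pm2\varphi^{(a)}$, $\pm4\varphi^{(a)}$ and, if $d=2$, $\pm2(\varphi^{(1)}\pm\varphi^{(2)})$.

The corresponding divisors $|1-e^{2i\theta_a}|$, $|1-e^{4i\theta_a}|$ and $|1-e^{2i(\theta_1\pm\theta_2)}|$ are at least $c\Delta$. So the equation $h(\varphi)-h(\varphi+\theta)=g(\varphi)$ has a real solution with $\|h\|_{C^2}\le C/\Delta$. By (3.1), (3.2) and $\mathbb Ev_j=0$,
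$$\mathbb E[Y_jh(\varphi_j)\mid\mathcal F_{j-1}]=Y_{j-1}\big(h(\varphi_{j-1}+\theta)+O(1/(j\Delta))\big).$$
Put $\tilde Y_j=Y_j(1+h(\varphi_j)/j)$. For $j\ge C_0/\Delta$, with $C_0$ large, we obtain
$$\mathbb E[\tilde Y_j\mid\mathcal F_{j-1}]=\tilde Y_{j-1}\big(1-\beta/j+O(j^{-3/2}+j^{-2}\Delta^{-1})\big).$$
Iteration proves the claim when $l\Delta\ge C_0$. Otherwise use (3.3) up to the site $\min(m,\lceil C_0/\Delta\rceil)$, which costs a factor $\exp O(1/(l\Delta))$. ∎

**Lemma 7 (band centre).** There is a real-analytic function $\Lambda$ such that, for $1\le l\le m$ and $|E|\le1/m$,
$$\mathbb E[(R_m/R_l)^{-s}\mid\mathcal F_l]\asymp(l/m)^{\lambda^2\Lambda(s)}. \tag{3.4}$$
It satisfies $\Lambda(0)=0$, $\Lambda'(0)=\alpha_0$, $\Lambda(1)=\kappa_0>0$, $\Lambda'(1)=0$, and $\Lambda\ge0$ on $[0,2]$.

*Proof.* Let $\mathcal L=\frac14(y^2\partial_x^2+x^2\partial_y^2)$. On functions $r^{-s}f(\varphi)$ it acts on $f$ as $\mathcal L_s=\frac14(X_s^2+Y_s^2)$, where
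$$X_s=-\sin^2\varphi\,\partial_\varphi-s\sin\varphi\cos\varphi,\qquad Y_s=\cos^2\varphi\,\partial_\varphi-s\sin\varphi\cos\varphi .$$
The operator $\mathcal L_s$ is elliptic on $\mathbb R/\pi\mathbb Z$. By the Krein–Rutman theorem, its principal eigenvalue $-\Lambda(s)$ is algebraically simple and has a smooth positive eigenfunction $f_s$. By analytic perturbation theory, $\Lambda$ is analytic.

Put $F=r^{-s}f_s(\varphi)$. At $E=0$, the product of the steps $j$ and $j+1$ is $-S(v_{j+1})\tilde S(v_j)$, where $\tilde S(w)(x,y)=(x,y+wx)$. Since $F$ is even and homogeneous, Taylor expansion gives
$$\mathbb E[F(\zeta_{j+1})\mid\mathcal F_{j-1}]=F(\zeta_{j-1})\Big(1-\frac{2\lambda^2\Lambda(s)}j+O(j^{-3/2}+|E|)\Big).$$
Iterate in steps of two, using (3.3) for the boundedly many initial or leftover steps. As $F\asymp r^{-s}$ and $m|E|\le1$, this proves (3.4).

In $L^2(d\varphi)$ we have $X_s^*=-X_{2-s}$ and $Y_s^*=-Y_{2-s}$. Therefore $\Lambda(s)=\Lambda(2-s)$ and $\Lambda'(1)=0$. Also $\mathcal L_01=0$, so $\Lambda(0)=\Lambda(2)=0$. Jensen's inequality in (3.4) then gives $\Lambda\ge0$ on $[0,2]$.

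The operator $-\mathcal L_1$ is self-adjoint with quadratic form $\frac14(\|X_1f\|^2+\|Y_1f\|^2)$. One integration by parts turns this into the form defining $\kappa_0$. Since $X_1f=Y_1f=0$ forces $f=0$, we get $\Lambda(1)=\kappa_0>0$.

Finally, direct differentiation shows that
$$\mathcal L(x^4+y^4)^{-1/2}=0,\qquad \mathcal L\log r=\tfrac14\cos^22\varphi .$$
So $(1+\cos^22\varphi)^{-1/2}$ spans the kernel of $\mathcal L_0^*=\mathcal L_2$. Differentiate $\mathcal L_sf_s=-\Lambda(s)f_s$ at $s=0$, pair with this function, and substitute $x=\cos2\varphi$. The result is
$$\Lambda'(0)=\frac14\cdot\frac{\int_0^1x^2(1-x^4)^{-1/2}dx}{\int_0^1(1-x^4)^{-1/2}dx}=\alpha_0 .\qquad∎$$

Combining Lemmas 6 and 7 gives the following bound. Let $0\le s\le2$, $E\in I$ and $1\le j\le l$, and let $q$ be the median of $j$, $\lfloor1/|E|\rfloor$ and $l$. Then
$$\mathbb E[(R_l/R_j)^{-s}\mid\mathcal F_j]\le C\,(j/q)^{\lambda^2\Lambda(s)}\,(q/l)^{\gamma s(2-s)/2}. \tag{3.5}$$

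## 4. Regular energies and the lower bounds

In this section $I=[-1,1]$. Let $\mathrm{Reg}(\alpha,\varepsilon,N)$ be the set of $E\in I$ such that

- $\|T_{p,l}(E)\|\le N^\varepsilon$ for $1\le l\le p\le\min(N,2l)$;
- $N^{-\varepsilon}p^\alpha\le R_p(E)\le N^\varepsilon p^\alpha$ for $1\le p\le N$.

### Regular energies carry transport

**Lemma 8 (stability).** Let $\alpha\ge-1/2$, let $N$ be large, and let $E\in\mathrm{Reg}(\alpha,\varepsilon,N)$. If $1\le L\le N$ and $z\in\mathbb C$ satisfies $|z-E|\le N^{-8\varepsilon}/L$, then
$$|U_p(z)-U_p(E)|\le\tfrac12|U_p(E)|\qquad\text{for all }p\le L .$$

*Proof.* For $1\le l<p\le N$ choose $l=l_0<\dots<l_r=p$ with $l_i\le2l_{i-1}$ and $r\le C\log N$. At each $l_i$ use the oriented orthonormal frame whose first vector is $\zeta_{l_i}/R_{l_i}$. In these frames $T_{l_i,l_{i-1}}$ is upper triangular. Its diagonal entries are $(R_{l_i}/R_{l_{i-1}})^{\pm1}$, and its corner entry $\beta_i$ satisfies $|\beta_i|\le N^\varepsilon$.

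The corner entry of the product is $\sum_i\beta_iR_pR_l/(R_{l_i}R_{l_{i-1}})$. Since $l^2\le l_il_{i-1}\le p^2$, it follows that
$$\|T_{p,l}(E)\|\le CN^{5\varepsilon}(\log N)(p/l)^{|\alpha|}.$$

Now induct on $p$. By variation of constants and the induction hypothesis,
$$|U_p(z)-U_p(E)|\le C|z-E|\sum_{l=1}^p\|T_{p,l}(E)\|\,|U_{l-1}(z)|\le C|z-E|N^{6\varepsilon}(\log N)\,p^\alpha\sum_{l=1}^p(p/l)^{|\alpha|-\alpha}.$$
Because $|\alpha|-\alpha\le1$, the last sum is at most $CL\log N$. The right side is therefore at most $CN^{-2\varepsilon}(\log N)^2p^\alpha$, which is less than $\frac12|U_p(E)|$ for large $N$. ∎

Define
$$P_n(k,T)=\frac2T\int_0^\infty e^{-2t/T}\|1_{[k,2k]}e^{-itH_n}\delta_1\|^2dt .$$

**Lemma 9.** Let $\alpha\ge-1/2$ and $\mathcal R=\mathrm{Reg}(\alpha,\varepsilon,2k)$. For large $k$, all $2k\le n\le\infty$ and all $T\in[k^{1+9\varepsilon},k^{1+10\varepsilon}]$,
$$P_n(k,T)\ge k^{-2\alpha-23\varepsilon}\max\{|\mathcal R|,\ k^{-1}1_{\{\mathcal R\ne\emptyset\}}\}.$$

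*Proof.* Let $g_z=(H_n-z)^{-1}\delta_1$. By Parseval's identity,
$$P_n(k,T)=\frac1{\pi T}\int_{\mathbb R}\|1_{[k,2k]}g_{E'+i/T}\|^2dE' .$$
The Wronskian $g_z(p+1)u_z(p)-g_z(p)u_z(p+1)$ equals $1$ for $1\le p<n$. Hence
$$|g_z(p)|^2+|g_z(p+1)|^2\ge|U_p(z)|^{-2}.$$
If $E'$ is within $1/T$ of $\mathcal R$, then Lemma 8 applies to $z=E'+i/T$ with $L=N=2k$. The integrand is then at least $ck^{1-2\alpha-2\varepsilon}$. The set of such $E'$ has measure at least $|\mathcal R|$, and at least $2/T$ if $\mathcal R\neq\emptyset$. ∎

### Regular energies exist

**Proposition 10.** Let $\varepsilon>0$, and let $N$ run over dyadic integers.

(a) If $0<s<\min(2,4/\lambda)$, then almost surely $|\mathrm{Reg}(\gamma(1-s),\varepsilon,N)|\ge N^{-\gamma s^2/2-\varepsilon}$ for all large $N$.

(b) If $\lambda\ge4$, then $\mathbb P(\mathrm{Reg}(0,\varepsilon,N)\ne\emptyset)\ge N^{1-\gamma/2-\varepsilon}$ for large $N$.

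(c) Almost surely $0\in\mathrm{Reg}(\alpha_0\lambda^2,\varepsilon,N)$ for all large $N$.

(d) $\mathbb P(0\in\mathrm{Reg}(0,\varepsilon,N))\ge N^{-\kappa_0\lambda^2-\varepsilon}$ for large $N$.

*Proof of (a) and (b).* In case (b) put $s=1$. Take $\eta>0$ much smaller than $\varepsilon$, and put $J=[\eta,2\eta]$ and $\sigma=\max_{E\in J}\gamma_Es^2/2$. For small $\eta$ we have $\sigma<1$ in case (a), while $\sigma>1$ in case (b).

Let $l$ be the least dyadic integer with $l\ge N^\eta$. For $E\in J$ and dyadic $p\in[l,N]$ set
$$X_p=\frac{R_p}{R_l}\Big(\frac pl\Big)^{-\gamma_E(1-s)},\qquad W_p=\Big(\frac{R_p}{R_l}\Big)^{-s}\Big(\frac pl\Big)^{\gamma_Es(2-s)/2}=X_p^{-s}\Big(\frac pl\Big)^{\gamma_Es^2/2}.$$
Let $\mathcal E(E)$ be the event that both of the following hold:

- $N^{-\eta/8}\le X_p\le N^{\eta/8}$ for all dyadic $p\in[l,N]$;
- $N^{-C_1\eta}\le R_p\le N^{C_1\eta}$ for all $p\le l$.

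By (3.3), $\mathbb ER_p^{\pm1}\le Cp^C$. So we can fix $C_1$, independently of $\eta$, such that the second condition fails with probability $O(N^{-\eta})$. That condition is $\mathcal F_l$-measurable. Define
$$Z=\int_JW_N(E)1_{\mathcal E(E)}\,dE .$$

*First moment.* Lemma 6 gives, for $|h|\le1$,
$$\mathbb EW_N=1+O(l^{-1/2}),\qquad\mathbb E[W_N\mid\mathcal F_p]\le CW_p,\qquad\mathbb E[W_NX_p^h]\le CN^{\gamma_Eh^2/2}.$$
Apply Markov's inequality with small $h$ of either sign, and sum over the $O(\log N)$ dyadic values of $p$. This gives $\mathbb E[W_N1_{\mathcal E(E)^c}]=O(N^{-c})$ for some $c=c(\eta)>0$. Hence, decreasing $c$ if necessary,
$$\mathbb EZ=|J|+O(N^{-c}).$$

*Second moment.* Let $E,E'\in J$ be distinct and put $x=|E-E'|$, so that $\Delta=x$ in Lemma 6. If $x\ge l^{-1/2}$, that lemma gives
$$\mathbb E[W_N(E)W_N(E')]\le1+O(l^{-1/2}).$$
If $x<l^{-1/2}$, let $p$ be the largest dyadic integer not exceeding $\max(l,\min(N,1/x))$. Then $p=N$ or $px\ge1/2$, so
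$$\mathbb E[W_N(E)W_N(E')\mid\mathcal F_p]\le CW_p(E)W_p(E').$$
The event $\mathcal E(E')$ implies the $\mathcal F_p$-measurable condition $W_p(E')\le N^{\eta/4}(p/l)^\sigma$. Since $\mathbb EW_p(E)\le C$,
$$\mathbb E[W_N(E)W_N(E')1_{\mathcal E(E')}]\le CN^{\eta/4}(p/l)^\sigma .$$
The integral of this bound over $x<l^{-1/2}$ is $O(N^{\eta/4}l^{-1/2})=O(N^{-\eta/4})$ if $\sigma<1$. It is $O(N^{\eta/4+\sigma-1})$ if $\sigma>1$.

*Conclusion.* For $\eta$ small enough, $G_N(\eta)\cap\mathcal E(E)$ implies $E\in\mathrm{Reg}(\gamma(1-s),\varepsilon,N)$. Indeed, $G_N(\eta)$ interpolates between dyadic sites, and all the errors are factors $N^{O(\eta)}$.

In case (a), $\operatorname{Var}Z=O(N^{-c'})$ for some $c'>0$. By Chebyshev's inequality and Borel–Cantelli, almost surely $Z\ge|J|/2$ and $G_N(\eta)$ holds for all large $N$. Since $W_N\le N^{\sigma+\eta/4}$ on $\mathcal E(E)$, (a) follows.

In case (b),
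$$\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2\ge cN^{1-\sigma-\eta/4}.$$
Subtracting $\mathbb P(G_N(\eta)^c)=O(N^{-\infty})$ proves (b).

*Proof of (c).* By Lemma 7, $\mathbb ER_p(0)^{h}\le Cp^{h\alpha_0\lambda^2+Ch^2}$ for $|h|\le1$. Markov's inequality with small $\pm h$ and Borel–Cantelli show that $\log R_p(0)/\log p\to\alpha_0\lambda^2$ almost surely along dyadic $p$. Lemma 5 completes the proof.

*Proof of (d).* Put $W=N^{\kappa_0\lambda^2}R_N(0)^{-1}$. By Lemma 7, $\mathbb EW\ge c$. Since $\Lambda'(1)=0$, the same lemma gives
$$\mathbb E[WR_p(0)^h]\le Cp^{\lambda^2(\Lambda(1)-\Lambda(1-h))}\le CN^{Ch^2}\qquad(p\le N,\ |h|\le1).$$
Let $\mathcal E$ be the event that $N^{-\varepsilon/2}\le R_p(0)\le N^{\varepsilon/2}$ for all dyadic $p\le N$. As in the first moment estimate above, $\mathbb E[W1_{\mathcal E}]\ge c/2$ for large $N$. Hence $\mathbb P(\mathcal E)\ge(c/2)N^{-\kappa_0\lambda^2-\varepsilon/2}$. Intersect with $G_N(\varepsilon/2)$. ∎

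### Proof of Theorem 1(b) and of the lower bound in Theorem 2

We may take $k$ dyadic. Insert Proposition 10 into Lemma 9. In case (a), $\alpha=\gamma(1-s)$ is admissible because $\gamma(s-1)\le\gamma s^2/4<1/2$. Moreover
$$2\gamma(1-s)+\frac{\gamma s^2}2=\frac{\gamma(2-s)^2}2\longrightarrow\frac{(\lambda-2)_+^2}4\qquad\text{as }s\uparrow\min(2,4/\lambda).$$
We therefore obtain
$$P_n(k,T)\ge k^{-2b-C\varepsilon}\quad\text{for all }n\ge2k\text{ and }T\in[k^{1+9\varepsilon},k^{1+10\varepsilon}] \tag{4.1}$$
in each of the following cases.

| Case | Exponent $b$ | When (4.1) holds |
|---|---|---|
| (a) | $(\lambda-2)_+^2/8$ | almost surely, for all large dyadic $k$ |
| (b), $\lambda\ge4$ | $1/2$ | with probability at least $k^{1-\lambda^2/16-C\varepsilon}$ |
| (c) | $\alpha_0\lambda^2+1/2$ | almost surely, for all large dyadic $k$ |
| (d) | $1/2$ | with probability at least $k^{-\kappa_0\lambda^2-C\varepsilon}$ |

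Times $t>k^{1+11\varepsilon}$ contribute at most $e^{-2k^\varepsilon}$ to $P_n(k,T)$. So by Lemma 4, (4.1) implies
$$\sup_{0\le t\le k^{1+11\varepsilon}}\|[\tau_t^n(\sigma_1^-),\Pi_k]\|\ge k^{-b-C\varepsilon}.$$
Cases (a) and (c) give the lower bound in Theorem 2. In case (a) the probability of (4.1) tends to $1$, so cases (a), (b) and (d) give Theorem 1(b). ∎

## 5. Two estimates on eigenfunctions

Let $n<\infty$. Write $\psi_E=\psi_E(1)u_E$ for the normalized eigenvectors of $H_n$, with $\psi_E(1)>0$. Sums over $E$ run over the eigenvalues, which are simple.

Let $\tilde u_E$ be the solution with $\tilde u_E(n+1)=0$ and $\tilde u_E(n)=1$. Put
$$x_p=u_E(p-1)/u_E(p),\qquad y_p=\tilde u_E(p+1)/\tilde u_E(p).$$
For fixed $E$ these are almost surely finite. They depend only on the $V_i$ with $i<p$ and with $i>p$, respectively. The density $\rho_p$ of $v_p$ is bounded by $C\sqrt p$ and supported in $[-C/\sqrt p,C/\sqrt p]$.

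As $v_p$ varies, each eigenvalue moves with derivative $\psi_E(p)^2$. An energy $E$ is an eigenvalue with $\psi_E(p)\ne0$ exactly when $x_p,y_p$ are finite and $v_p=E-x_p-y_p$. Changing variables from $v_p$ to $E$ gives the spectral averaging formula
$$\mathbb E\sum_E\psi_E(p)^2f(E)=\int\mathbb E\big[f(E)\,\rho_p(E-x_p-y_p)\big]\,dE. \tag{5.1}$$
It holds for every jointly measurable random function $f\ge0$ that does not depend on $V_p$.

Bounding $\rho_p$ by its supremum would lose a factor $\sqrt p$. The next lemma avoids that loss.

**Lemma 11 (conditional Wegner estimate).** Let $I=[-2+\delta,2-\delta]$, let $m\le n$ be large, and put $l=\lfloor m/2\rfloor$. If $f\ge0$ is an $\mathcal F_l$-measurable random function and $3m/4\le p\le m$, then
$$\mathbb E\sum_{E\in I}\psi_E(p)^2f(E)\le Cm^{3\varepsilon}\int_I\mathbb Ef(E)\,dE .$$

*Proof.* In (5.1), fix $E\in I$ and condition on $\mathcal F_l$ and $y_p$. If $\rho_p(E-x_p-y_p)\neq0$, then $x_p$ lies in a given interval of length $Cm^{-1/2}$. Modulo $\pi$ we have $\varphi_{p-1}=\arg(1-e^{-i\theta}x_p)$, which is a uniformly Lipschitz function of $x_p$. It therefore suffices to prove that, for every arc $\mathcal A\subset\mathbb R/\pi\mathbb Z$ of length $Cm^{-1/2}$,
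$$\mathbb P(\varphi_{p-1}\in\mathcal A\mid\mathcal F_l)\le Cm^{3\varepsilon-1/2}. \tag{5.2}$$

Call a configuration $(V_{l+1},\dots,V_{p-1})$ *tame* if
$$\|T_{p-1,i}(E)\|\le m^\varepsilon\quad(l\le i<p),\qquad|\varphi_{p-1}-\varphi_l-(p-1-l)\theta|\le m^\varepsilon .$$
By Lemma 5, (3.1) and Azuma's inequality, tameness has conditional probability $1-O(m^{-\infty})$.

Write $V_i=Q((\Xi_i+\xi_i)/2)$, where $Q$ is the quantile function of $\rho$, the $\Xi_i$ are uniform on $(0,1)$, and the $\xi_i$ are fair bits, all independent. Raising $\xi_i$ from $0$ to $1$ raises $V_i$ by at least $1/(2\|\rho\|_\infty)$.

Group the sites $l+1,\dots,p-1$ into consecutive pairs, leaving out at most one site. Call a pair *active* if its two bits agree. With probability $1-O(m^{-\infty})$ there are $K\ge m/20$ active pairs. Condition on the $\Xi_i$, on the set of active pairs, and on the bits outside these pairs. The common bits of the active pairs then form a uniform element $\xi\in\{0,1\}^K$.

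For a pair $(i,i+1)$, (3.1) gives
$$\varphi_{i+1}=\varphi_{i-1}+2\theta+w_i\sin^2(\varphi_{i-1}+\theta)+w_{i+1}\sin^2(\varphi_{i-1}+2\theta)+O(1/m).$$
The sum of the two squared sines is bounded below, because $\sin\theta$ is. So raising the pair raises $\varphi_{i+1}$ by at least $cm^{-1/2}$.

The map $\varphi_{i+1}\mapsto\varphi_{p-1}$ has derivative at least $\|T_{p-1,i+1}\|^{-2}$, and raising further pairs cannot decrease $\varphi_{p-1}$. Hence, if $\xi$ is tame and $\xi<\xi'$ in the product order,
$$\varphi_{p-1}(\xi')-\varphi_{p-1}(\xi)\ge cm^{-1/2-2\varepsilon}.$$
The tame $\xi$ for which $\varphi_{p-1}$ lies in a given real interval of half this length thus form an antichain. By Sperner's theorem, they have probability at most $CK^{-1/2}$. The lifts of $\mathcal A$ allowed by tameness are covered by $Cm^{3\varepsilon}$ such intervals. This proves (5.2). ∎

The second estimate shows that energies near or beyond the band edges are negligible.

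**Lemma 12 (band edges).** For every $M$ there are $\delta\in(0,1]$ and $C$ such that, for $j<m\le n$,
$$\mathbb E\sum_{|E|>2-\delta}|\psi_E(j)\psi_E(m)|\le C(jm)^{1/4}(j/m)^M .$$

*Proof.* All spectra lie in a fixed compact interval, to which we restrict $E$. Define unitary operators on $L^2(\mathbb R)$ by
$$(K_if)(x)=|E-v_i-x|^{-1}f\big((E-v_i-x)^{-1}\big).$$
Let $K$ be the same operator with $v_i=0$. Then $\bar K_i:=\mathbb EK_i=\mathcal M_iK$, where $\mathcal M_i$ is the Fourier multiplier $\mathbb Ee^{\mathrm i\xi v_i}$.

Apply (5.1) at $p=m$ with $f=|u_E(j)/u_E(m)|=|x_{j+1}\cdots x_m|$, restricted to $|E|>2-\delta$. Since $x_{i+1}=(E-v_i-x_i)^{-1}$, the integrand equals
$$\mathbb E\big[(\bar K_j\cdots\bar K_{m-1}\Psi)(x_j)\big],\qquad\Psi(x)=\mathbb E\rho_m(E-x-y_m).$$
We have $\|\Psi\|_2\le\|\rho_m\|_2\le Cm^{1/4}$ and $\|\bar K_j\|_{L^2\to L^\infty}\le\|\rho_j\|_2\le Cj^{1/4}$. It remains to prove $\|\bar K_{j+1}\cdots\bar K_{m-1}\|\le C(j/m)^M$.

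Fix a large integer $d$. By independence,
$$\bar K_i\cdots\bar K_{i+d}=\mathbb E[\mathcal M_iW\mathcal M_{i+d}]\,K,\qquad W=KK_{i+1}\cdots K_{i+d-1}.$$
The unitary $W$ has the form $Wf=|g'|^{1/2}f\circ g$ for a Möbius map $g$. The recursion gives $|g'(x)|=|a-Dx|^{-2}$, where $a\in\mathbb R$ and $D$ is the determinant of $E-H_n$ restricted to $[i+1,i+d-1]$.

For zero potential and $|E|\ge2$ we have $|D|\ge d$. By continuity, there are $\delta(d)>0$ and $i_0(d)$ such that $|D|\ge d/2$ whenever $|E|>2-\delta$ and $i\ge i_0$. In that case
$$g(x)=g_0\pm D^{-2}(x-a/D)^{-1}.$$
So $g$ maps the complement of an interval of length $2/|D|\le4/d$ into another interval of the same length.

Let $P$ project onto frequencies $|\xi|\le d/32$. Since $\|Pf\|_\infty^2\le\frac d{32\pi}\|f\|_2^2$, every interval $J$ of length at most $4/d$ satisfies $\|1_JP\|\le(8\pi)^{-1/2}<1/4$. Splitting $Wf$ into its parts inside and outside the first interval gives $\|PWP\|\le1/2$. Thus $\|h\|\le\|P^\perp Wh\|+\frac12\|h\|+\|P^\perp h\|$ for every $h$, and so
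$$\|P^\perp h\|^2+\|P^\perp Wh\|^2\ge\|h\|^2/8. \tag{5.3}$$

The characteristic function of $\rho$ satisfies $|\hat\rho(t)|^2\le1-c\min(t^2,1)$. After increasing $i_0$, both $\mathcal M=\mathcal M_i$ and $\mathcal M=\mathcal M_{i+d}$ therefore obey
$$\|\mathcal Mf\|^2\le\|f\|^2-\eta\|P^\perp f\|^2,\qquad\eta=c_1d^2/i\le1,$$
with $c_1>0$ independent of $d$.

Let $\|f\|=1$ and $h=\mathcal M_{i+d}f$. Using $\|P^\perp h\|\le\|P^\perp f\|$ and (5.3),
$$\|\mathcal M_iWh\|^2\le1-\eta\|P^\perp h\|^2-\eta\|P^\perp Wh\|^2\le1-\tfrac\eta8\|\mathcal M_iWh\|^2 .$$
Hence $\|\bar K_i\cdots\bar K_{i+d}\|\le(1+\eta/8)^{-1/2}\le e^{-c_2d^2/i}$. Multiplying over consecutive blocks gives
$$\|\bar K_{j+1}\cdots\bar K_{m-1}\|\le C_d(j/m)^{c_2d/2}.$$
Choose $d\ge2M/c_2$. ∎

## 6. The upper bounds

For $\lambda\le2$ there is nothing to prove, since $\mathcal C_n\le2$. Let $\lambda>2$. By Lemma 4 it suffices to bound
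$$D_n(j,k)=\sup_t\|1_{[k,n]}e^{-itH_n}\delta_j\| .$$
Strong convergence gives $D_\infty\le\liminf_nD_n$, so by Fatou's lemma we may take $n$ finite. We may also assume that $k$ is large and $j\le k^{1-\varepsilon}$, because otherwise the trivial bound $D_n\le1$ suffices.

Choose $M$ so large that
$$C\sum_{m\ge k}(jm)^{1/4}(j/m)^M\le Ck^{3/2-\varepsilon M}\le Ck^{-b_{\rm av}-b_{\rm as}} .$$
Take $\delta$ from Lemma 12 and put $I=[-2+\delta,2-\delta]$. The last display bounds the expected contribution to $D_n(j,k)$ of the energies outside $I$. It remains to estimate
$$D^I_n(j,k)=\sup_t\|1_{[k,n]}e^{-itH_n}1_I(H_n)\delta_j\| .$$

At scale $m$, we write $X\lesssim Y$ for $X\le Cm^{C'\varepsilon}Y$. Here $C$ may depend on $\varepsilon$ and $\delta$, but $C'$ does not.

### Estimates at one scale

For $k\le m\le n$ put $B_m=[m,2m)\cap[1,n]$ and $l=\lfloor m/2\rfloor$. Define the local amplitudes and the associated measure on $I$ by
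$$r_E=\psi_E(1)R_l(E),\qquad\nu_m=\sum_{E\in I}r_E^2\,\delta_E .$$
On $G_m=G_m(\varepsilon)$,
$$cm^{-\varepsilon}r_E\le(\psi_E(p)^2+\psi_E(p+1)^2)^{1/2}\le Cm^\varepsilon r_E\qquad(l\le p\le\min(2m,n)). \tag{6.1}$$
In particular $mr_E^2\lesssim\sum_{3m/4\le p\le m}\psi_E(p)^2$. Lemma 11 then gives, for $\mathcal F_l$-measurable $f\ge0$,
$$\mathbb E\Big[1_{G_m}\int f\,d\nu_m\Big]\lesssim\int_I\mathbb Ef(E)\,dE. \tag{6.2}$$

Two deterministic estimates hold on $G_m$:
$$|\langle\psi_E,1_{B_m}\psi_{E'}\rangle|\lesssim r_Er_{E'}\min(m,|E-E'|^{-1}), \tag{6.3}$$
$$\nu_m(J)\lesssim1/m\quad\text{for every interval $J\subset I$ of length at most }1/m. \tag{6.4}$$

For (6.3), the bound with $m$ follows directly from (6.1). The other bound follows from (6.1) and Green's formula, which expresses $(E-E')\langle\psi_E,1_{B_m}\psi_{E'}\rangle$ as a difference of the Wronskians at the two ends of $B_m$.

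For (6.4), we may subdivide and assume $|J|\le m^{-1-4\varepsilon}$. Fix $E_0\in J$. Let $\mathcal V$ be the two-dimensional space of solutions at energy $E_0$ on $[l,m]$, extended by zero. For an eigenvalue $E\in J$, let $\tilde\psi\in\mathcal V$ agree with $\psi_E$ at $l$ and $l+1$. Variation of constants and (6.1) give $|\psi_E-\tilde\psi|\le Cm^{-2\varepsilon}r_E$ on $[l,m]$.

By the lower bound in (6.1), it follows that $\|1_{[l,m]}\psi_E-\tilde\psi\|\le\frac12\|1_{[l,m]}\psi_E\|$. So the orthogonal projection $P_{\mathcal V}$ satisfies $mr_E^2\lesssim\|P_{\mathcal V}\psi_E\|^2$. Since $\sum_E\|P_{\mathcal V}\psi_E\|^2=2$, (6.4) follows.

### Proof of Theorem 1(a)

Put $s=\max(1,4/\lambda)\in[1,2)$ and $F(E)=R_j(E)/R_l(E)$. Note that $j\le l$, so $F$ is $\mathcal F_l$-measurable. Let
$$d_m=\sup_t\|1_{B_m}e^{-itH_n}1_I(H_n)\delta_j\| .$$
Partition $I$ into intervals $J$ of length $1/m$, the last one possibly shorter. Expand in eigenfunctions, and use $|\psi_E(j)|\le Cr_EF(E)$, (6.3) and Schur's test. On $G_m$ this gives
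$$d_m^2\lesssim\iint F(E)F(E')\min(m,|E-E'|^{-1})\,d\nu_m(E)\,d\nu_m(E')\lesssim m\sum_J\Big(\int_JF\,d\nu_m\Big)^2 .$$
Raise this to the power $s/2\le1$, then apply Hölder's inequality and (6.4):
$$d_m^s\lesssim m^{s/2}\sum_J\nu_m(J)^{s-1}\int_JF^s\,d\nu_m\lesssim m^{1-s/2}\int F^s\,d\nu_m .$$

Now use (6.2) and (3.5). In (3.5), the set of $E$ with $q\ge2^rj$ has measure at most $4\cdot2^{-r}$. Sum over $r\geq 0$, and use $d_m\le1$ on $G_m^c$. This gives
$$\mathbb Ed_m^s\lesssim m^{1-s/2}(j/m)^\mu,\qquad\mu=\min\{\gamma s(2-s)/2,\ 1+\lambda^2\Lambda(s)\}.$$

We claim that $\mu-1+s/2=s\,b_{\rm av}$. For $\lambda\ge4$ we have $s=1$, and this is the definition of $b_{\rm av}$. For $2<\lambda\le4$, the first term in $\mu$ is at most $\gamma/2\le1$, so it is the minimum. The claim then follows from the identity
$$\frac{\gamma s(2-s)}2-1+\frac s2=s\,\frac{(\lambda-2)^2}8\qquad\text{for }s=\frac4\lambda. \tag{6.5}$$

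By Jensen's inequality,
$$\mathbb Ed_m\lesssim j^{1/s-1/2}(j/m)^{b_{\rm av}}\le j^{1/2}(j/m)^{b_{\rm av}}.$$
Since $b_{\rm av}>0$, for small $\varepsilon$ we can sum over $m=k,2k,4k,\dots$. Adding the band-edge contribution gives
$$\mathbb ED_n(j,k)\le Ck^{C'\varepsilon}j^{1/2}(j/k)^{b_{\rm av}} .$$
Lemma 4 completes the proof. ∎

### Proof of the upper bound in Theorem 2

For $2<\lambda\le4$ we have $b_{\rm as}=b_{\rm av}$. The claim follows from the last bound by Markov's inequality, Borel–Cantelli along dyadic $k$, and monotonicity in $k$.

Let $\lambda>4$, and put $s=4/\lambda<1$ and $\alpha=\alpha_0\lambda^2$. For dyadic $k$, let $\Omega_k$ be the event that $G_m$ holds and $0\in\mathrm{Reg}(\alpha,\varepsilon,m)$ for all dyadic $m\ge k$. This event does not depend on $n$. By Lemma 5 and Proposition 10(c), almost surely $\Omega_k$ holds for all large $k$. Since $s<1$,
$$D_n^I(1,k)^s\le\sum_{E\in I}\big(\psi_E(1)\|1_{[k,n]}\psi_E\|\big)^s .$$

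Work on $\Omega_k$. Assign each eigenvalue $E\in I$ to a dyadic $m\in[k,n]$ that maximizes $m^\varepsilon\|1_{B_m}\psi_E\|$. For this $m$, put $R_*=\max_{1\le p\le l}R_p(E)$. Maximality and (6.1) give
$$\|1_{[k,n]}\psi_E\|\lesssim m^{1/2}r_E,\qquad\text{and hence}\qquad1=\|\psi_E\|^2\lesssim m\,\psi_E(1)^2R_*^2 .$$
Therefore
$$\big(\psi_E(1)\|1_{[k,n]}\psi_E\|\big)^s\lesssim m^{s/2}r_E^2\,\psi_E(1)^{2s-2}R_l^{s-2}\lesssim m^{1-s/2}r_E^2\,R_*^{2-2s}R_l^{s-2}. \tag{6.6}$$

Let $L=L(E)$ be the largest dyadic integer not exceeding $\max(1,\min(l,m^{-8\varepsilon}/|E|))$. Lemma 8, applied at the regular energy $0$, gives
$$p^\alpha\lesssim R_p(E)\lesssim p^\alpha\qquad(1\le p\le L).$$
(For $L=1$ this is trivial.) So $R_*\lesssim\max R_p$, where the maximum is over dyadic $p\in[L,l]$. Consequently
$$R_*^{2-2s}R_l^{s-2}\lesssim f_m(E):=L^{-s\alpha}\sum_{\substack{L\le p\le l\\ p\text{ dyadic}}}\Big(\frac{R_p}{R_L}\Big)^{-s}\Big(\frac{R_l}{R_p}\Big)^{-(2-s)} .$$

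The function $f_m$ is defined for all $E\in I$ and is $\mathcal F_l$-measurable. Apply (3.5) on $[p,l]$ with exponent $2-s$, and then on $[L,p]$ with exponent $s$. Since $\Lambda\ge0$ on $[0,2]$ and $\min(l,1/|E|)\le2m^{8\varepsilon}L$,
$$\mathbb Ef_m(E)\lesssim L^{-s\alpha}(L/m)^{\gamma s(2-s)/2}.$$
The set of $E$ with a given value of $L$ has measure at most $4/L$. By (6.6), (6.2) and (6.5), the expected contribution on $\Omega_k$ of the eigenvalues assigned to $m$ is
$$\lesssim\sum_{\substack{L\le l\\ L\text{ dyadic}}}m^{1-s/2}L^{-1-s\alpha}\Big(\frac Lm\Big)^{\gamma s(2-s)/2}=\sum_{\substack{L\le l\\ L\text{ dyadic}}}\Big[L^{-\alpha-1/2}\Big(\frac Lm\Big)^{(\lambda-2)^2/8}\Big]^s\lesssim m^{-s\,b_{\rm as}} .$$

Sum over $m$, add the band-edge contribution using Jensen's inequality, and let $n\to\infty$. We obtain
$$\mathbb E\big[1_{\Omega_k}D_\infty(1,k)^s\big]\le Ck^{C'\varepsilon-s\,b_{\rm as}} .$$
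Markov's inequality, Borel–Cantelli and monotonicity in $k$ now show that almost surely, for every $\varepsilon>0$,
$$D_\infty(1,k)\le C_{\omega,\varepsilon}\,k^{-b_{\rm as}+\varepsilon}. \tag{6.7}$$
Thus (6.7) holds for every $\lambda>0$, and Lemma 4 finishes the proof of Theorem 2. ∎

## 7. Proof of Corollary 3

The vector $H_\infty^q\delta_1$ is supported in $[1,q+1]$. Hence
$$\|1_{[k,\infty)}e^{-itH_\infty}\delta_1\|\le\sum_{q\ge k-1}\frac{(|t|\,\|H_\infty\|)^q}{q!}\le e^{1-k+C|t|}. \tag{7.1}$$

(a) Suppose $(1-a)b<b_{\rm as}$. For $1\le t\le ck$, with $c$ small, the bound follows from (7.1) and Lemma 4. For $t\ge ck$ we have $(t^a/k)^b\ge c'k^{-(1-a)b}$, so it follows from Theorem 2.

Conversely, suppose the bound holds. Together with (7.1) for $t\le1$, it gives
$$\sup_{0\le t\le k^{1+\varepsilon}}\mathcal C_\infty(1,k;t)\le Ck^{-(1-a)b+\varepsilon ab}.$$
If $(1-a)b>b_{\rm as}$, this contradicts Theorem 2 for small $\varepsilon$.

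(b) Decompose the sum defining $M_p(T)$ into dyadic blocks. Use (6.7) for $k\le C(1+t)$ and (7.1) beyond. This gives
$$M_p(T)\le C_\omega T^{(p-2b_{\rm as})_++3\varepsilon}\qquad(T\ge1).$$
For the lower bound, every large $T$ lies in $[k^{1+9\varepsilon},k^{1+10\varepsilon}]$ for some dyadic $k$. Cases (a) and (c) of (4.1) give
$$M_p(T)\ge k^pP_\infty(k,T)\ge k^{p-2b_{\rm as}-C\varepsilon}.$$
Also $M_p(T)\ge1$. Let $\varepsilon\to0$ along a sequence. ∎

## References

1. M. Gebert and M. Lemm, *On polynomial Lieb–Robinson bounds for the XY chain in a decaying random field*, J. Stat. Phys. 164 (2016); arXiv:1601.03383. Numbering refers to the January 2016 version.
2. F. Delyon, B. Simon and B. Souillard, *From power pure point to continuous spectrum in disordered systems*, Ann. Inst. H. Poincaré Phys. Théor. 42 (1985).
3. A. Kiselev, Y. Last and B. Simon, *Modified Prüfer and EFGP transforms and the spectral analysis of one-dimensional Schrödinger operators*, Comm. Math. Phys. 194 (1998).
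4. F. Germinet, A. Kiselev and S. Tcheremchantsev, *Transfer matrices and transport for Schrödinger operators*, Ann. Inst. Fourier 54 (2004).
5. O. Bourget, G. R. Moreno Flores and A. Taarabt, *One-dimensional discrete Anderson model in a decaying random potential: from a.c. spectrum to dynamical localization*, arXiv:2001.08131.
6. N. Berestycki, *An elementary approach to Gaussian multiplicative chaos*, Electron. Commun. Probab. 22 (2017).
7. R. Chhaibi and J. Najnudel, *On the circle, Gaussian multiplicative chaos and beta ensembles match exactly*, arXiv:1904.00578.
8. M. Kappus and F. Wegner, *Anomaly in the band centre of the one-dimensional Anderson model*, Z. Phys. B 45 (1981).
9. B. Derrida and E. Gardner, *Lyapounov exponent of the one dimensional Anderson model: weak disorder expansions*, J. Physique 45 (1984).
10. H. Schulz-Baldes, *Lyapunov exponents at anomalies of SL(2,R)-actions*, arXiv:math-ph/0607026.
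11. D. Damanik and S. Tcheremchantsev, *Power-law bounds on transfer matrices and quantum dynamics in one dimension*, Comm. Math. Phys. 236 (2003).
12. H. Kunz and B. Souillard, *Sur le spectre des opérateurs aux différences finies aléatoires*, Comm. Math. Phys. 78 (1980).
13. M. Aizenman, F. Germinet, A. Klein and S. Warzel, *On Bernoulli decompositions for random variables, concentration bounds, and spectral localization*, Probab. Theory Related Fields 143 (2009).
14. E. Hamza, R. Sims and G. Stolz, *Dynamical localization in disordered quantum spin systems*, Comm. Math. Phys. 315 (2012).
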